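\documentclass{amsart}
\usepackage{amssymb}

\begin{document}

\begin{center} {\bf A SHORT PROOF OF AKHMEDOV'S METRIC CRITERION\\ FOR NON-AMENABILITY} \end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.8cm}

\begin{center} {\small ABSTRACT: Every amenable group contains a finite set inside which one can walk forever following any prescribed pattern of steps. Taking the Thue--Morse sequence as the pattern, we obtain short proofs of Akhmedov's criterion for non-amenability and of the non-amenability of free Burnside groups of large odd exponent. We also give a short proof of the traveling salesman form of the criterion, with a weaker hypothesis and a better constant.} \end{center}

\vspace{0.8cm}

The oldest test for non-amenability, due to von Neumann, is the presence of a non-abelian free subgroup. The first groups shown to be non-amenable without such a subgroup were those of Ol'shanskii [Ol1] and the free Burnside groups, treated by Adian [Ad]. Both proofs use the co-growth criterion of Grigorchuk [Gr], which requires estimating the number of relations of each length.

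\medskip

Akhmedov [Ak2] found a criterion which only requires that words of one special shape are never short. These are the words $\xi^{\pm1}x_1\cdots\xi^{\pm1}x_k$, where $\xi$ is fixed and $x_1,\ldots,x_k$ is an aperiodic sequence of short elements. He proves that such a group is a traveling salesman group in the sense of [Ak1], hence non-amenable by an observation of Thurston. His proof covers a finite set by ternary trees and labels them with the help of three lemmas on aperiodic sequences. For the application to Burnside groups he also constructs a small cancellation word $\xi$ of length at least $10000$.

\medskip

The closest later work is that of Cascioli, Shepherd and Tent [CST]; see also [C, Remark 3.6]. They prove that the free Burnside groups of odd exponent $n\geq557$ are non-amenable, with an explicit isoperimetric constant which we do not try to match. They delete cosets of small degree from a finite set, and produce long aperiodic non-backtracking chains by an inductive count.

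\medskip

In all these arguments the aperiodic path has to be assembled from whatever steps the set happens to offer. We choose the set so that each of several prescribed kinds of step is offered at every point (Lemma 1). The pattern can then be fixed in advance, and a classical sequence of Thue serves. In the terminology of Section 1, we prove the following.

\medskip

(a) {\em A group with property $P_2(15)'$ is non-amenable.} In [Ak2, Proposition 9] the stronger property $P_{10}(192)'$ is assumed.

\smallskip

(b) {\em Property $P_1(r)'$ implies $TS(r/12)$.} This contains Propositions 5 and 8 of [Ak2], where $TS(r/96)$ is deduced from $P_{10}(r)'$, and $TS(r/12)$ from $P(r)$.

\smallskip

(c) {\em The free Burnside group $\mathbb{B}(m,n)$ is non-amenable for $m\geq2$ and odd $n\geq557$.}

\medskip

The proofs of (a) and (c) involve no trees, no cosets, no counting of paths and no construction of a word $\xi$. Statement (b) concerns sets which need not be F\o lner sets. There we do use a count, namely that of Rosenfeld [R], in much the same way as [CST].

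\bigskip

{\bf Definition of amenability.} We use F\o lner's criterion [F]. A group $\Gamma$ is amenable if for every finite $K\subseteq\Gamma$ and every $\delta>0$ there is a nonempty finite $F\subseteq\Gamma$ with $|FK\setminus F|<\delta|F|$.

\vspace{0.8cm}

\begin{center} STRUCTURE OF THE PAPER \end{center}

\medskip

Section 1 recalls Akhmedov's properties. Section 2 contains the main lemma and the proof of (a). Section 3 proves (b) and is independent of the other proofs. Section 4 deduces (c) from Section 2.

Apart from F\o lner's criterion and Thue's sequences, the only outside result needed is that aperiodic words are nontrivial in free Burnside groups. It is used for (c) alone, as it is in [Ak2] and [CST].

\vspace{0.8cm}

\begin{center} SOME NOTATIONS \end{center}

\medskip

{\bf 1.} A finitely generated group carries a fixed finite generating set, with word length $|g|$ and left invariant metric $d(g,h)=|g^{-1}h|$. For a finite set $A$, $|A|$ is its cardinality.

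\medskip

{\bf 2.} A sequence or word is {\em $q$-aperiodic} if it contains no block $u^{q+1}$ of consecutive terms with $u$ nonempty. {\em Aperiodic} means $1$-aperiodic. By Thue's theorems ([T1], [T2]; see [Lo, Chapter 2]) there is an infinite $2$-aperiodic sequence in two letters, the Thue--Morse sequence, and an infinite aperiodic sequence in three letters. The latter appears only in Remark 3.

\medskip

{\bf 3.} For a subset $A$ of a group we write
$$D(A)=\{\alpha\beta^{-1} \ : \ \alpha,\beta\in A,\ \alpha\neq\beta\}.$$

\vspace{0.8cm}

{\bf 1. Definitions and first remarks.}

\bigskip

In this section $\Gamma$ is a nontrivial finitely generated group and $r\geq1$ is real. The definitions are those of [Ak2].

\medskip

{\em Definition 1.} The group $\Gamma$ has property $P_q(r)'$ if there is $\xi\in\Gamma$ such that
$$|\xi^{\epsilon_1}x_1\xi^{\epsilon_2}x_2\cdots\xi^{\epsilon_k}x_k|>r$$
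for all $k\geq1$, all signs $\epsilon_i=\pm1$, and all $q$-aperiodic sequences $x_1,\ldots,x_k$ with $0<|x_i|\leq r$. We call $\xi$ a {\em witness}. Property $P(r)$ is the same with no aperiodicity restriction. Properties $(P_q')$ and $(P)$ mean that $P_q(r)'$, respectively $P(r)$, holds for every $r$.

\medskip

Clearly $P(r)\Rightarrow P_q(r)'$, and $P_q(r)'$ becomes weaker when $q$ or $r$ decreases.

\medskip

{\bf Remark 1.} A witness satisfies $|\xi|>r$. Indeed, take $k=1$ and $\epsilon_1=1$. If $\xi=1$, any $x_1$ of length $1$ violates the inequality. If $0<|\xi|\leq r$, then $x_1=\xi^{-1}$ violates it.

\medskip

{\em Definition 2.} The {\em $\xi$-neighbours} of $g$ are $g\xi$ and $g\xi^{-1}$. A set $S\subseteq\Gamma$ is {\em $\xi$-related} if each of its points has a $\xi$-neighbour in $S$. For finite $S$, let $L(S)$ be the length of a shortest closed path in the Cayley graph visiting every point of $S$.

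The group is $TS(\lambda)$ if, for some finite generating set, some $\xi$ and some $\delta>0$, every nonempty finite $\xi$-related set satisfies $L(S)>(\lambda+\delta)|S|$. It is $TS$ if this holds for every $\lambda$ with one fixed generating set.

\vspace{0.8cm}

{\bf 2. Property $P_2(15)'$ and non-amenability.}

\bigskip

The next lemma is proved by passing to a minimal set, as in the standard proof that a dense graph has a subgraph of large minimal degree.

\medskip

{\bf Lemma 1.} {\em Let $A_1,\ldots,A_\ell$ be nonempty finite subsets of an amenable group $\Gamma$ with $\sum_s1/|A_s|<1$. Then there is a nonempty finite set $F\subseteq\Gamma$ such that for every $g\in F$ and every $s$ there is $x\in D(A_s)$ with $gx\in F$.}

\medskip

{\bf Proof.} For finite $F\subseteq\Gamma$ put
$$\Phi(F)=\sum_{s=1}^{\ell}\frac{|FA_s|}{|A_s|}.$$
By F\o lner's criterion all the ratios $|FA_s|/|F|$ can be made simultaneously smaller than any given $1+\delta$. Hence some $F$ satisfies $\Phi(F)<|F|$. Take such an $F$ of least cardinality. It is nonempty because the inequality is strict.

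Let $g\in F$ and $F'=F\setminus\{g\}$. If $gA_s$ were disjoint from $F'A_s$, deleting $g$ would lower the $s$-th term of $\Phi$ by $1$ and raise no other term. This would give $\Phi(F')<|F'|$, contrary to minimality. So $g\alpha=h\beta$ for some $h\in F'$ and $\alpha,\beta\in A_s$. Here $\alpha\neq\beta$ because $h\neq g$, and $x=\alpha\beta^{-1}$ is as required. $\square$

\bigskip

{\bf Proposition 1.} {\em Let $\Gamma$ be amenable, let $\xi\in\Gamma\setminus\{1\}$, and let $A_1,A_2\subseteq\Gamma$ have $5$ and $4$ elements respectively. Then $\Gamma$ has a relation
$$\xi^{\epsilon_1}x_1\cdots\xi^{\epsilon_k}x_k=1,\qquad k\geq1,\quad\epsilon_i=\pm1,\quad x_i\in D(A_{t_i}),$$
in which $t_1,\ldots,t_k$ is a $2$-aperiodic sequence in the letters $1,2$.}

\medskip

{\bf Proof.} Since $\frac15+\frac14+\frac12<1$, Lemma 1 applies to $A_1$, $A_2$ and $A_3=\{1,\xi\}$. Let $F$ be the resulting set, and let $t_1,t_2,\ldots$ be the Thue--Morse sequence in the letters $1,2$.

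Start at any $g_0\in F$. Given $g_{i-1}\in F$, choose $\epsilon_i$ with $g_{i-1}\xi^{\epsilon_i}\in F$, and then $x_i\in D(A_{t_i})$ with $g_i:=g_{i-1}\xi^{\epsilon_i}x_i\in F$. As $F$ is finite, $g_i=g_j$ for some $i<j$. The steps from $g_i$ to $g_j$ give the relation. $\square$

\bigskip

{\bf Proposition 2.} {\em A finitely generated group with property $P_2(15)'$ is non-amenable. In particular, so is one with property $P_{10}(192)'$.}

\medskip

{\bf Proof.} Let $\xi$ be a witness for $P_2(15)'$. By Remark 1 there is a geodesic word of length $15$. Let $w_i$ be the product of its last $i$ letters, so that $|w_iw_j^{-1}|=|i-j|$. Put
$$A_1=\{w_0,w_1,w_2,w_3,w_4\},\qquad A_2=\{w_0,w_5,w_{10},w_{15}\}.$$
Elements of $D(A_1)$ have length between $1$ and $4$, and elements of $D(A_2)$ have length between $5$ and $15$.

If the group were amenable, Proposition 1 would give a relation in which each $x_i$ determines $t_i$. The sequence $x_1,\ldots,x_k$ would then be $2$-aperiodic, contradicting the choice of $\xi$. $\square$

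\vspace{0.8cm}

{\bf 3. Property $P_1(r)'$ and property $TS(\lambda)$.}

\bigskip

The following lemma is a version for walks of a theorem of Grytczuk, Przyby\l o and Zhu [GPZ]. The proof is Rosenfeld's [R, Lemma 2]; the same count appears in [CST, Section 4].

\medskip

{\bf Lemma 2.} {\em Suppose that every vertex of a nonempty finite directed graph (loops allowed) has four outgoing edges, carrying four distinct labels. Then some closed walk of positive length has an aperiodic sequence of labels.}

\medskip

{\bf Proof.} Fix a starting vertex. A walk from it is determined by its labels. Call the walk {\em good} if they form an aperiodic sequence, and let $c_k$ be the number of good walks of length $k$, so $c_0=1$. We show by induction that $c_{k+1}\geq2c_k$.

The good walks of length $k$ have $4c_k$ extensions by one edge. If an extension is not good, its labels end with a square $uu$. If $u$ has length $j$, the extension is determined by $j$ and by its first $k+1-j$ steps, which form a good walk. Therefore
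$$c_{k+1}\ \geq\ 4c_k-\sum_{j=1}^{k}c_{k+1-j}\ \geq\ 4c_k-\sum_{j\geq1}2^{1-j}c_k\ =\ 2c_k .$$
So there are arbitrarily long good walks. A long one visits some vertex twice, and the part between the two visits is the required walk. $\square$

\bigskip

{\bf Proposition 3.} {\em Let $\xi$ be a witness for $P_1(r)'$ and put $\rho=\lfloor r\rfloor+1$. Then every nonempty finite $\xi$-related set $S$ satisfies
$$L(S)\geq\frac{\rho}{12}\,|S| .$$
Since $\rho>r$, each of the properties $P_q(r)'$ and $P(r)$ implies $TS(r/12)$, and each of $(P_q')$ and $(P)$ implies $TS$.}

\medskip

{\bf Proof.} As in [Ak2], we begin by cutting up a shortest closed path $v_0,\ldots,v_{L(S)}$ through $S$. Divide this list into blocks of $\rho$ consecutive terms, the last block possibly shorter, and assign each point of $S$ to the first block in which it occurs. This partitions $S$ into at most $L(S)/\rho+1$ {\em pieces} of diameter at most $r$. It is therefore enough to prove the following claim.

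\smallskip

{\em If a nonempty $\xi$-related set $T\subseteq S$ meets exactly $p$ pieces, then $|T|\leq12(p-1)$.}

\smallskip

We use induction on $p$. Note that $p\geq2$, since $|\xi|>r$.

Suppose first that each of the $p$ pieces contains at least five points of $T$. For every $g\in T$ fix a $\xi$-neighbour $g\xi^{\epsilon}\in T$ and four other points of $T$ in the same piece as $g\xi^{\epsilon}$. These points have the form $g\xi^{\epsilon}x$ for four distinct elements $x$ with $0<|x|\leq r$. Join $g$ to each of them by a directed edge labelled $x$. Lemma 2 now gives a relation $\xi^{\epsilon_1}x_1\cdots\xi^{\epsilon_k}x_k=1$ with $x_1,\ldots,x_k$ aperiodic, contradicting the choice of $\xi$.

Hence one of the $p$ pieces contains at most four points of $T$. Delete these points, and then delete the points which are left without a $\xi$-neighbour; there are at most eight of those. The second deletion deprives no remaining point of a neighbour, so the remaining set $T'$ is $\xi$-related. It meets at most $p-1$ pieces. Thus $|T'|\leq12(p-2)$, by induction if $T'\neq\emptyset$ and because $p\geq2$ otherwise. It follows that $|T|\leq|T'|+12\leq12(p-1)$. $\square$

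\medskip

{\bf Remark 2.} The implication $(P_1')\Rightarrow TS$ is announced without proof in [Ak2]. By Thurston's observation, of which [Gu] gives an account, $TS(2)$ implies non-amenability. So Proposition 3 shows that $P_1(24)'$ implies non-amenability as well.

\vspace{0.8cm}

{\bf 4. Applications.}

\bigskip

In Proposition 1 the elements $x_i$ range over $D(A_1)\cup D(A_2)$, not over a whole ball. We may therefore take them to be powers of one generator, and take $\xi$ to be another generator. Words of this shape, and the passage from a power in the word to a repetition among its exponents, are also used in [CST, Section 3].

\medskip

{\bf Proposition 4.} {\em Any two elements $a,b$ of an amenable group satisfy a relation $W(a,b)=1$, where $W$ is a nonempty reduced $15$-aperiodic word.}

\medskip

{\bf Proof.} If $b=1$, or if $a^j=1$ for some $1\leq j\leq15$, we already have such a relation. Otherwise apply Proposition 1 to
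$$\xi=b,\qquad A_1=\{1,a,a^2,a^3,a^4\},\qquad A_2=\{1,a^5,a^{10},a^{15}\}.$$
We obtain a word $W=b^{\epsilon_1}a^{d_1}\cdots b^{\epsilon_k}a^{d_k}$ representing $1$, where $1\leq|d_i|\leq4$ if $t_i=1$ and $5\leq|d_i|\leq15$ if $t_i=2$. This word is reduced, and the sequence $d_1,\ldots,d_k$ is $2$-aperiodic.

Suppose that $W$ contains $U^{16}$ with $U$ nonempty. No exponent in $W$ exceeds $15$ in absolute value, so $U$ involves both $a$ and $b$. Let $V$ be a cyclic shift of $U$ beginning with $b^{\pm1}$. Then $U^4$ contains $V^3$ followed by $b^{\pm1}$. Each of these three copies of $V$ begins with $b^{\pm1}$ and is followed by $b^{\pm1}$, so its maximal powers of $a$ are whole factors $a^{d_i}$ of $W$. Their exponents form a cube in $d_1,\ldots,d_k$, a contradiction. $\square$

\bigskip

{\bf Free Burnside groups.} We quote the basic fact from which the infiniteness of these groups is usually deduced.

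\medskip

{\bf Theorem} ([Ol2], [ART]). {\em Let $m\geq2$ and let $n\geq557$ be odd. No nonempty reduced $15$-aperiodic word in the free generators represents $1$ in $\mathbb{B}(m,n)$.}

\medskip

For odd $n>10^{10}$ this is contained in [Ol2]. For odd $n\geq557$ it is contained in [ART]: a reduced word with no power of exponent greater than $n/2-77$ is its own canonical form (Section 3, IH 4), and distinct canonical forms represent distinct elements (Section 8). These properties are summarized in [CST, Section 2.2].

Applying Proposition 4 to two of the free generators, we obtain the following.

\medskip

{\bf Corollary 1.} {\em For $m\geq2$ and odd $n\geq557$, the group $\mathbb{B}(m,n)$ is non-amenable.} $\square$

\bigskip

{\bf Remark 3.} Although Corollary 1 does not need it, the word in Proposition 4 can be taken $3$-aperiodic, that is, without fourth powers. The corresponding statement for fifth powers is due to Cascioli, Shepherd and Tent.

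We may assume that $b,b^2,b^3\neq1$. Apply Lemma 1 to the three sets $a^s\{1,b,b^2,b^3\}$, $s=0,1,2$, and let $t_1,t_2,\ldots$ be an infinite aperiodic sequence in $0,1,2$. We get points $g_i\in F$ with $g_{i+1}=g_ia^{t_i}b^{e_i}a^{-t_i}$ and $1\leq|e_i|\leq3$. The points $h_i=g_ia^{t_i}$ lie in a finite set and satisfy
$$h_{i+1}=h_ib^{e_i}a^{d_i},\qquad d_i=t_{i+1}-t_i\in\{\pm1,\pm2\}.$$
If $(d_i)$ contained a cube $uuu$, three times the sum of $u$ would lie in $[-2,2]$. That sum would then be zero, and $(t_i)$ would contain a square. So $(d_i)$ is $2$-aperiodic. A coincidence $h_i=h_j$ with $i<j$ now gives a nonempty reduced relation. It contains no fourth power, by the last paragraph of the proof of Proposition 4.

\vspace{1cm}

REFERENCES:

\bigskip

[Ad] Adian, S. Random walks on free periodic groups. {\em Izv. Akad. Nauk SSSR Ser. Mat.} {\bf 46} (1982), 1139--1149.

[Ak1] Akhmedov, A. Traveling salesman problem in groups. {\em Contemp. Math.} {\bf 372}, Amer. Math. Soc., 2005.

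[Ak2] Akhmedov, A. A new metric criterion for non-amenability I. arXiv:0902.4755.

[ART] Atkarskaya, A., Rips, E., Tent, K. The Burnside problem for odd exponents. arXiv:2303.15997.

[C] Cascioli, A. $C^*$-selflessness for free Burnside groups. arXiv:2611.17285.

[CST] Cascioli, A., Shepherd, S., Tent, K. A new proof of nonamenability for free Burnside groups of odd exponent. arXiv:2611.16826.

[F] F\o lner, E. On groups with full Banach mean value. {\em Math. Scand.} {\bf 3} (1955), 243--254.

[Gr] Grigorchuk, R. Symmetrical random walks on discrete groups. {\em Multicomponent random systems}, 285--325, 1980.

[GPZ] Grytczuk, J., Przyby\l o, J., Zhu, X. Nonrepetitive list colourings of paths. {\em Random Structures Algorithms} {\bf 38} (2011), 162--173.

[Gu] Guba, V. Traveller salesman property and Richard Thompson's group $F$. {\em Contemp. Math.} {\bf 394} (2006), 137--142.

[Lo] Lothaire, M. {\em Combinatorics on Words.} Addison-Wesley, 1983.

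[Ol1] Ol'shanskii, A. On the question of the existence of an invariant mean on a group. {\em Uspekhi Mat. Nauk} {\bf 35} (1980), no. 4, 199--200.

[Ol2] Ol'shanskii, A. On the Novikov--Adian theorem. {\em Mat. Sbornik} {\bf 118} (1982), 203--235.

[R] Rosenfeld, M. Another approach to non-repetitive colorings of graphs of bounded degree. {\em Electron. J. Combin.} {\bf 27} (2020); arXiv:2006.09094.

[T1] Thue, A. \"Uber unendliche Zeichenreihen. {\em Norske Vid. Selsk. Skr. I Mat.-Nat. Kl.} {\bf 7} (1906), 1--22.

[T2] Thue, A. \"Uber die gegenseitige Lage gleicher Teile gewisser Zeichenreihen. {\em Norske Vid. Selsk. Skr. I Mat.-Nat. Kl.} {\bf 1} (1912), 1--67.

\end{document}
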